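\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\hb}{\bar h}
\newcommand{\best}{\mathit{best}}

\title{Competitive Routing on Theta-5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic local routing algorithm with constant routing ratio on
$\Theta_5$-graphs, answering a question of
[Bose, Morin, van Renssen, and Verdonschot. The Theta-5-graph is a spanner.
\emph{Computational Geometry}, 2015].
Five was the last number of cones for which this question was open.
The algorithm uses only outgoing edges and $O(1)$ words of memory.
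We also show that the memory is needed: on directed $\Theta_5$-graphs with $n$
vertices, every deterministic memoryless algorithm has routing ratio
$\Omega(n)$. This happens for no other number of cones $k\ge 4$.
\end{abstract}

\section{Introduction}

The vertices of a geometric graph are points in the plane, and each edge $uv$
is weighted by its Euclidean length $|uv|$. In the directed $\Theta_k$-graph of
a point set $P$, each vertex splits the plane into $k$ congruent cones and sends
one edge into each nonempty cone, to the vertex whose projection on the bisector
is nearest. Forgetting the directions gives the undirected $\Theta_k$-graph.
These graphs model wireless networks in which a node keeps only a few links. A
graph is a \emph{spanner} if any two vertices $s,t$ are joined by a path of
length $O(|st|)$. In a network such a path must also be found, by nodes that know
only their own neighbors and what is written in the header of the message. An
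algorithm that works under this restriction is \emph{local}. Its \emph{routing
ratio} is the supremum of the length of its route from $s$ to $t$ divided by
$|st|$, and it is \emph{competitive} if this ratio is finite. We prove the
following two theorems.

\begin{theorem}\label{main}
There is a deterministic local algorithm with $O(1)$ words of memory whose
routing ratio on directed $\Theta_5$-graphs, and hence on undirected
$\Theta_5$-graphs, is at most $1075$.
\end{theorem}

\begin{theorem}\label{memory}
Every deterministic memoryless local algorithm has routing ratio $\Omega(n)$ on
directed $\Theta_5$-graphs with at most $n$ vertices.
\end{theorem}

$\Theta_k$-graphs are due to Clarkson~\cite{clarkson} and to Keil and
Gutwin~\cite{keil}. The obvious way to route on them is \emph{cone routing},
which always follows the edge in the cone that contains $t$. For $k\ge7$, Ruppert
and Seidel~\cite{ruppert} showed that this memoryless rule has ratio at most
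$1/(1-2\sin(\pi/k))$.
For $k=6$, Bose, Fagerberg, van Renssen, and Verdonschot~\cite{half6} routed
competitively on the undirected graph, and Akitaya, Biniaz, and
Bose~\cite{dir6} gave a memoryless algorithm with ratio $14$ on the directed
graph. Bose, De Carufel, Hill, and Stuart~\cite{five} recently showed that the
spanning ratio of that directed graph is exactly $5$.
For $k=4$, Bose, De Carufel, Hill, and Smid~\cite{theta4} obtained ratio $17$ on
the directed graph with one bit of memory, and ratio $\sqrt{290}$ with none.
For $k=3$, El Molla~\cite{molla} showed that the graph is not a spanner.

For $k=5$, Bose, Morin, van Renssen, and Verdonschot~\cite{theta5} proved that
the undirected graph has spanning ratio between $3.798$ and $9.96$. They showed
that cone routing has ratio $\Omega(n)$ on it, and asked whether any local
algorithm is competitive. Bose, Hill, and Ooms~\cite{improved} lowered the upper
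bound on the spanning ratio to $5.70$. Both upper bounds build a path from its
two ends and traverse edges against their direction, so neither yields a routing
algorithm. Together with the results above, our theorems settle the question for
every $k$.

\begin{corollary}
Let $k\ge3$. The $\Theta_k$-graphs, directed or undirected, admit a deterministic
competitive local algorithm with $O(1)$ memory if and only if $k\ge4$. The
directed $\Theta_k$-graphs admit a memoryless one if and only if $k=4$ or
$k\ge6$.
\end{corollary}

Our algorithm follows cone routing, which decreases a star-shaped distance $g$
to the destination. The decrease pays for the route, except when an edge lands
near one of ten \emph{corners} on the current level curve of $g$. After such an
edge we search the surroundings of the corner, so that the route can never land
there again. Two features of $\Theta_5$ make this search delicate.
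\begin{enumerate}
\item No half-plane is a union of cones. A vertex that is better than the
current one can therefore be hidden behind a neighbor that is worse.
\item We know neither where the better vertex is nor whether it exists. The
search has to try several alternatives, although it cannot walk back along an
edge or keep a stack.
\end{enumerate}

We borrow several ideas. Sweeping steps and clean vertices come from the
$\Theta_4$ algorithm of~\cite{theta4}, and telescoping sums over empty triangles
appear in~\cite{dir6,theta4}. Fischer, Lukovszki, and Ziegler~\cite{png} used
monotone potentials to confine paths in cone graphs. Our lower bound builds on
the spiral that defeats cone routing in~\cite{theta5}. For the different family
of ordered $\Theta$-graphs, van Renssen and Sakaguchi~\cite{ordered} showed that
memory is needed even to deliver the message.

Section~\ref{prelim} fixes the model and describes one step of cone routing.
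Section~\ref{analysis} proves a general lemma about paths that use three cones,
states what the search achieves, and deduces Theorem~\ref{main}.
Section~\ref{searchsec} presents and analyzes the search.
Section~\ref{memorysec} proves Theorem~\ref{memory}, and Section~\ref{open}
lists open problems.

\section{Preliminaries}\label{prelim}

Let $e_i$ be the unit vector at angle $2\pi i/5$ from the positive horizontal
axis, with indices modulo $5$. Let $C_i$ be the closed cone spanned by $e_i$ and
$e_{i+1}$, and let $C_i^u=u+C_i$. Let $\lambda_i$ be the linear function with
$\lambda_i(e_i)=\lambda_i(e_{i+1})=1$. It is a positive multiple of the
projection on the bisector of $C_i$. As in~\cite{theta5}, we assume that the
finite set $P$ is in general position: no two of its points lie on a line
parallel or perpendicular to a cone boundary.

If $C_i^u$ contains a vertex other than $u$, let $N_i(u)$ be the one that
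minimizes $\lambda_i$. The edges of the directed $\Theta_5$-graph go from $u$ to
$N_i(u)$. The \emph{size} of such an edge is $\lambda_i(N_i(u)-u)$. By the
triangle inequality, the length of an edge is at most its size.

At a vertex $u$, a local algorithm sees the coordinates of $u$, of $t$, and of
the at most five vertices $N_i(u)$. It also sees the memory carried by the
message. It updates this memory and moves to one of the $N_i(u)$. Nothing is
stored at the vertices. A word of memory holds one real number, such as a
coordinate. Our algorithm only adds and compares these numbers and multiplies
them by fixed constants. A \emph{memoryless} algorithm carries no memory,
although in Theorem~\ref{memory} we allow it to know the source $s$.

Throughout, $\sigma=2\cos(2\pi/5)=0.618\ldots$ and $\varphi=1/\sigma=1+\sigma$.
We use the identities
\[
\sigma+\sigma^2=1,\qquad 1+\sigma^3=2\sigma,\qquad e_{i-1}+e_{i+1}=\sigma e_i .
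\]
Write a vector as $w=p(w)e_1+q(w)e_2$. In the coordinates $(p,q)$ we have
$e_0=(\sigma,-1)$ and $e_3=(-1,\sigma)$. Put $h=p+\sigma q$ and
$\hb=q+\sigma p$. Then
\begin{align*}
C_0&=\{q\le0,\ h\ge0\}, & \lambda_0&=p-\sigma^2q=h-q,\\
C_1&=\{p\ge0,\ q\ge0\}, & \lambda_1&=p+q,\\
C_2&=\{p\le0,\ \hb\ge0\}, & \lambda_2&=q-\sigma^2p=\hb-p.
\end{align*}
The function $h$ is a positive multiple of the vertical coordinate. Every point
higher than $u$ lies in $C_0^u\cup C_1^u\cup C_2^u$.

From now on the destination $t$ is the origin. If $t\in C_i^u$, write
$-u=\alpha e_i+\beta e_{i+1}$ with $\alpha,\beta\ge0$, and define
\[
g(u)=\max\{\alpha,\beta\},\qquad \mu(u)=\alpha+\beta .
\]
Since $|ut|^2=\alpha^2+\beta^2+\sigma\alpha\beta$, we have $g(u)\le|ut|$ and
$\mu(u)\le2|ut|$.

The \emph{cone step} from a vertex $u\ne t$ is the edge to $v=N_i(u)$, where
$t\in C_i^u$. Write $-v=\alpha'e_i+\beta'e_{i+1}$. As $v$ is interior to $C_i^u$
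and $\lambda_i(v)\le\lambda_i(t)$,
\begin{equation}\label{step}
\alpha'<\alpha,\qquad \beta'<\beta,\qquad \alpha'+\beta'\ge0 .
\end{equation}
The step is \emph{crossing} if one of $\alpha',\beta'$ is negative. The absolute
value $\omega$ of that number is its \emph{overshoot}. A crossing step is
\emph{critical} if $g(u)<\frac{26}{25}\omega$.

A crossing step has one of ten \emph{types}, given by $i$ and by which of
$\alpha',\beta'$ is negative. We call the type with $i=4$ and $\alpha'<0$
\emph{standard}. Each type is mapped to the standard one by a rotation or
reflection that permutes the five cones, and such a map preserves the graph, $g$,
and $\mu$.

To describe where standard steps land, write $-w=A(w)e_0+B(w)e_1$. Thus $A=q$ and
$B=-h$. We call $B(w)$ the \emph{depth} of $w$. Let
\[
x=-\sigma^2e_0-e_1,\qquad
W(G)=\{w:\ A(w)\ge\sigma^2B(w),\ \ A(w)+\sigma B(w)<G\}.
\]
The set $W(G)$ is a wedge. Its apex $Gx$ is one of the corners mentioned in the
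introduction, and all its points have depth less than $G$.

\begin{lemma}\label{conestep}
Let $uv$ be a cone step. Then $g(v)<g(u)$, and the following hold.
\begin{enumerate}[(a)]
\item If $uv$ is not crossing, its size is $\mu(u)-\mu(v)$.
\item If $uv$ has overshoot $\omega$, then $\omega\le g(v)$ and its size is
$\mu(u)-\mu(v)+(1+\sigma^2)\omega$.
\item If $uv$ is crossing but not critical, then $g(u)-g(v)\ge\omega/25$.
\item If $uv$ is standard, then $B(v)=\omega$ and $v\in W(g(u))$. If it is also
critical, then $v=\omega x-\xi e_0$ with $0\le\xi\le\omega/25$.
\end{enumerate}
\end{lemma}

\begin{proof}
The size of $uv$ is $\mu(u)-(\alpha'+\beta')$. If the step is not crossing, the
claims follow from~\eqref{step}. Otherwise we may assume that it is standard.
Then
\[
-v=-\omega e_4+\beta'e_0=(\beta'-\sigma\omega)e_0+\omega e_1,
\qquad \omega\le\beta'<g(u).
\]
So $B(v)=\omega$ and $A(v)=\beta'-\sigma\omega\ge\sigma^2\omega$, and
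$v\in W(g(u))$. Moreover
$g(v)=\max\{\beta'-\sigma\omega,\omega\}<g(u)$ and
$\mu(v)=\beta'+\sigma^2\omega$. This gives (b) and (c). For a critical step,
$\xi=A(v)-\sigma^2\omega=\beta'-\omega$ lies between $0$ and $\omega/25$.
\end{proof}

\section{Analysis}\label{analysis}

We begin with a weaker task than routing: to get as high as a given point $z$.
This point need not be a vertex, which will allow us to analyze a search for a
vertex that does not exist.

Fix a number $\Lambda$, the \emph{ceiling}. A vertex $y$ is \emph{clean} if
$C_1^y$ contains no vertex $w\ne y$ with $\lambda_1(w)\le\Lambda$. This can be
decided by looking at $N_1(y)$.

\begin{definition}\label{climbdef}
A path $y_0,\dots,y_m$ with $m\ge1$ is a \emph{climb towards $z$} if, for each
$i<m$, we have $h(y_i)<h(z)$ and the edge $y_iy_{i+1}$ is one of the following.
\begin{itemize}
\item A \emph{sweep}: $y_i$ is not clean and $y_{i+1}=N_1(y_i)$.
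\item A \emph{$j$-step}, for $j\in\{0,2\}$: $y_i$ is clean, $y_{i+1}=N_j(y_i)$,
$z\in C_j^{y_i}$, and $\lambda_j(y_{i+1})\le\lambda_j(z)$.
\end{itemize}
The $0$-steps and $2$-steps are the \emph{side steps}.
\end{definition}

\begin{lemma}\label{climb}
Let $y_0,\dots,y_m$ be a climb towards $z$. Put $p_i=p(z-y_i)$ and
$q_i=q(z-y_i)$, and let $\rho\ge\max\{p_0,q_0\}$.
\begin{enumerate}[(a)]
\item The sequence $\max\{p_i,q_i\}$ is non-increasing.
\item The side steps have total size at most $3\rho$.
\item If $\Lambda\le\lambda_1(z)+\sigma\rho$, then
$-\varphi\rho\le p_i,q_i\le\rho$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_i=h(z-y_i)$, $\hb_i=\hb(z-y_i)$, and
\[
\Gamma_i=\max\bigl\{\min\{p_i,h_i\},\ \min\{q_i,\hb_i\}\bigr\}.
\]

(a) A sweep decreases each of $p_i,q_i,h_i,\hb_i$. If $y_iy_{i+1}$ is a $0$-step,
then $q_i\le0\le h_i\le p_i$, so $\Gamma_i=h_i$. The step is interior to $C_0$,
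so $p_{i+1}<p_i$, $h_{i+1}<h_i$, and $q_{i+1}>q_i$. The condition
$\lambda_0(z-y_{i+1})\ge0$ says that $q_{i+1}\le h_{i+1}$. Hence
\[
\max\{p_{i+1},q_{i+1}\}<p_i\qquad\text{and}\qquad
\Gamma_{i+1}\le h_{i+1}<\Gamma_i .
\]
For a $2$-step, exchange $p$ with $q$ and $h$ with $\hb$. This proves (a). It
also shows that $\Gamma_i$ is strictly decreasing.

(b) For $i<m$ we have $h_i>0$, and
\[
(1+\sigma)p_i=\sigma h_i+\lambda_0(z-y_i),\qquad
(1+\sigma^3)q_i=\sigma^2h_i+\lambda_2(z-y_i).
\]
So $p_i>0$ if $y_i$ is reached by a $0$-step, and $q_i>0$ if it is reached by a
$2$-step.

Suppose that a $0$-step starts at $y_i$. We claim that $q_l\ge q_i$ whenever
$i<l<m$. Take the first $l$ for which this fails. The vertex $y_l$ is not reached
by a $0$-step, since then $q_l>q_{l-1}$. It is not reached by a $2$-step, since
$q_l<q_i\le0$. So it is reached by a sweep, and $\lambda_1(y_l)\le\Lambda$. By
(a), $p_l\le\max\{p_i,q_i\}=p_i$. Thus $y_l\in C_1^{y_i}\setminus\{y_i\}$, which
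is impossible because $y_i$ is clean.

Now let the next $0$-step start at $y_l$. Then $q_l\ge q_i$ and
$h_l=\Gamma_l<\Gamma_i=h_i$. So $y_l\in C_0^{y_i}\setminus\{y_i\}$, and by the
definition of $N_0(y_i)$ the size of $y_iy_{i+1}$ is at most
$\lambda_0(y_l-y_i)$. The last $0$-step ends at a vertex where $\lambda_0$ is at
most $\lambda_0(z)$. The sum of the sizes therefore telescopes. If the first
$0$-step starts at $y_f$, the $0$-steps have total size at most
\[
\lambda_0(z-y_f)=p_f-\sigma^2q_f\le(1+\sigma)\rho,
\]
because $h_f>0$ gives $-q_f<\varphi p_f$.

The same argument with $p$ and $q$ exchanged applies to the $2$-steps. If the
first one starts at $y_f$, their total size is at most
$q_f-\sigma^2p_f\le(1+\sigma^3)\rho$, because $h_f>0$ gives $-p_f<\sigma q_f$.
Finally, $2+\sigma+\sigma^3<3$.

(c) The upper bounds follow from (a). For $i<m$, the lower bounds follow from the
upper bounds and $h_i>0$. If $y_m$ is reached by a sweep, then
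$p_m+q_m\ge-\sigma\rho$, so $p_m,q_m\ge-\varphi\rho$. If it is reached by a
$0$-step, then $q_m>q_{m-1}\ge-\varphi\rho$ and
$p_m\ge\sigma^2q_m\ge-\varphi\rho$. The case of a $2$-step is symmetric.
\end{proof}

The next lemma is proved in Section~\ref{searchsec} by repeated use of
Lemma~\ref{climb}.

\begin{lemma}\label{search}
There is a deterministic local procedure \textsc{Search}, using $O(1)$ words of
memory, with the following property. Started at the end $v$ of a standard
critical step with overshoot $\omega$, it stops at a vertex $v^*$ such that, for
some $G^*\le\omega$,
\begin{enumerate}[(a)]
\item $W(G^*)$ contains no vertex of depth at least $\frac{24}{25}\omega$,
\item $g(v^*)\le\max\{G^*,\frac{24}{25}\omega\}$, and
\item the path it follows has length at most
$\mu(v)-\mu(v^*)+2(1+\sigma^2)\omega$.
\end{enumerate}
\end{lemma}

\medskip\noindent\textbf{The routing algorithm.}
Repeat the following until the current vertex is $t$.
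\begin{enumerate}
\item Take the cone step.
\item If it was critical, run \textsc{Search} in the coordinates in which that
step is standard.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
A cone step strictly decreases $g$. A complete call of \textsc{Search} does not
increase it, since $g(v^*)\le\omega\le g(v)$. So no two cone steps start at the
same vertex, and the algorithm reaches $t$. By Lemma~\ref{conestep}(c), the
overshoots of the non-critical crossing steps sum to at most $25g(s)$.

Consider a critical step with overshoot $\omega$, and a later critical step
$u'v'$ of the same type with overshoot $\omega'$. We claim that
$\omega'\le\frac{24}{25}\omega$. We may assume that the type is standard. If
$g(u')\le\frac{24}{25}\omega$, the claim holds because $\omega'<g(u')$.
Otherwise Lemma~\ref{search}(b) gives $g(u')\le g(v^*)\le G^*$. Then
$v'\in W(G^*)$ by Lemma~\ref{conestep}(d). Its depth is $\omega'$, so the claim
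follows from Lemma~\ref{search}(a).

The critical overshoots of one type thus decrease geometrically, and they sum to
at most $25g(s)$. Over the ten types they sum to at most $250g(s)$. Now add the
bounds of Lemma~\ref{conestep}(a),(b) and Lemma~\ref{search}(c) along the route.
The terms in $\mu$ telescope, and the length of the route is at most
\[
\mu(s)+(1+\sigma^2)(25+3\cdot250)\,g(s)\ \le\
\bigl(2+775(1+\sigma^2)\bigr)|st|\ <\ 1075\,|st| .\qedhere
\]
\end{proof}

\section{Proving Lemma~\ref{search}}\label{searchsec}

Choose the unit of length so that $\omega=25$. By Lemma~\ref{conestep}(d), the
search starts at $v=25x-\xi e_0$ with $0\le\xi\le1$. Let
\[
W(G,\tau)=\{w\in W(G):\ B(w)\ge\tau\},\qquad D=G-\tau .
\]
This set is empty if $D\le0$. Otherwise its closure is a triangle whose vertices,
in $(p,q)$-coordinates relative to $Gx$, are $(0,0)$, $D(2\sigma,-\sigma^2)$, and
$D(\sigma,\sigma)$. Evaluating at these three points gives the following.

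\begin{observation}\label{triangle}
If $w\in W(G,\tau)$, then the vector $w-Gx$ satisfies
\[
0\le p\le2\sigma D,\qquad -\sigma^2D\le q\le\sigma D,\qquad
0\le\lambda_1\le2\sigma D,\qquad h\le\varphi p .
\]
\end{observation}

The procedure remembers the highest vertex $\best$ that it has visited, and the
depth $G$ of that vertex. It works in \emph{rounds}. During a round it keeps a
convex set $F$ of positions at which a vertex of $W(G,\tau)$ may still be hiding,
and it makes only moves that are valid in a climb towards every point of $F$. If
two parts of $F$ call for different moves, it follows one part and postpones the
other to the next round.

\medskip\noindent\textbf{Procedure \textsc{Search}.}
\begin{enumerate}
\item Set $\best=v$, $G=25$, $\tau=24$, and $\Lambda=\lambda_1(25x)+2\sigma$.
\item\label{round} (One round.) Set $F=W(G,\tau)$. While $F\ne\emptyset$, do the
following, where $y$ is the vertex at which the iteration starts.
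\begin{enumerate}
\item If $y$ is not clean, move to $N_1(y)$.
\item If $y$ is clean, compute for $j\in\{0,2\}$ the set
\[
F_j=\{z\in F\cap C_j^y:\ \lambda_j(z)\ge\lambda_j(N_j(y))\},
\]
which is empty if $N_j(y)$ does not exist.
\begin{itemize}
\item If $F_0$ and $F_2$ are both nonempty, a \emph{split} occurs: set
$\tau'=G-\sigma^2(G-\tau)$.
\item If $F_0\ne\emptyset$, set $F=F_0$ and move to $N_0(y)$. Otherwise set
$F=F_2$, and move to $N_2(y)$ if this set is nonempty.
\end{itemize}
\item If the current vertex has depth less than $G$, store it in $\best$, store
its depth in $G$, and replace $F$ by $F\cap W(G,\tau)$.
\end{enumerate}
\item If the round had a split, set $\tau=\tau'$ and go to Step~\ref{round}.
\item\label{return} (The return.) Reset the ceiling to $\lambda_1(\best)$, and
climb towards $\best$ until the current vertex is at least as high as $\best$.
\end{enumerate}

The return always has a move available. Indeed, if $y$ is clean and lower than
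$\best$, then $\best\notin C_1^y$. So $\best\in C_j^y$ for some $j\in\{0,2\}$,
and $\lambda_j(N_j(y))\le\lambda_j(\best)$.

The set $F$ is an intersection of open and closed half-planes whose normals come
from a fixed finite list. It suffices to store the strongest constraint for each
normal, so the procedure uses $O(1)$ words. Note also that $G$ never increases
and $\tau$ never decreases. At the start of each iteration,
\begin{equation}\label{inv}
F\subseteq W(G,\tau)\subseteq W(25,24)\qquad\text{and}\qquad B(y)\ge G .
\end{equation}
In particular, every $z\in F$ is higher than $y$ and has
$\lambda_1(z)\le\Lambda$.

We break the analysis into three lemmas. Number the rounds from $0$.

\begin{lemma}\label{rounds}
If round $n$ makes a move, its moves form a climb towards a point of $W(25,24)$.
Lemma~\ref{climb} applies to this climb with $\rho=\rho_n$, where $\rho_0=2$ and
$\rho_n=2\sigma^{2(n-1)}$ for $n\ge1$. The procedure terminates.
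\end{lemma}

\begin{lemma}\label{empty}
Let $G^*$ be the final value of $G$. Then $W(G^*,24)$ contains no vertex.
\end{lemma}

\begin{lemma}\label{cost}
The final vertex $v^*$ satisfies $g(v^*)\le\max\{G^*,24\}$, and the length of the
path is at most $\mu(v)-\mu(v^*)+50(1+\sigma^2)$.
\end{lemma}

Since $\omega=25$, these three lemmas together give Lemma~\ref{search}.

\subsection{Proof of Lemma~\ref{rounds}}

We first show that a split postpones only points near the apex. Consider a split
at $y$, with the values of $G$, $\tau$, and $D=G-\tau$ at that moment. In this
paragraph, coordinates are relative to $Gx$. Since $C_0^y$ meets $W(G,\tau)$,
Observation~\ref{triangle} gives $q(y)\ge-\sigma^2D$. By~\eqref{inv} we have
$h(y)\le0$, so $p(y)\le\sigma^3D$. Every $z\in F_2$ has $0\le p(z)\le p(y)$, and
hence $h(z)\le\varphi\sigma^3D=\sigma^2D$. To summarize,
\begin{equation}\label{split}
p(y-Gx)\ge0,\qquad q(y-Gx)\ge-\sigma^2D,\qquad
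B(z)\ge G-\sigma^2D\ \text{ for all }z\in F_2 .
\end{equation}

Next take any finite nonempty initial sequence of the moves of a round. Choose a
point $z$ that belongs to $F$ when the last of these moves is made. As $F$ only
shrinks during a round, $z$ belonged to $F$ at each of the earlier moves.
By~\eqref{inv} and the definition of $F_j$, these moves form a climb towards $z$.

Round $0$ starts at $v$, and $v-25x=(-\sigma\xi,\xi)$.
Observation~\ref{triangle} gives $p(z-v)\le3\sigma<2$ and $q(z-v)\le\sigma$. So
we may take $\rho_0=2$.

Suppose that round $n$ is followed by another round. Let $z$ be the point chosen
above for the whole of round $n$, and let $y'$ be the vertex at which that round
ends. Let $y$, $G$, $\tau$, and $D$ refer to its last split, and again take
coordinates relative to $Gx$. Then $z\in W(G,\tau)$, so
Observation~\ref{triangle} and~\eqref{split} give $p(z-y)\le2\sigma D$ and
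$q(z-y)\le D$. By Lemma~\ref{climb}(a), both $p(z-y')$ and $q(z-y')$ are at most
$2\sigma D$. Therefore
\[
p(y')\ge-2\sigma D,\qquad q(y')\ge-(\sigma^2+2\sigma)D .
\]
In round $n+1$ the set $F$ is contained in $W(G,G-\sigma^2D)$. Every point $z'$
of this set has $p(z')\le2\sigma^3D$ and $q(z')\le\sigma^3D$. Hence
\[
\max\{p(z'-y'),\,q(z'-y')\}\le3\sigma D<2D .
\]
Let $D_n$ be the value of $G-\tau$ at the start of round $n$. Then $D_0=1$,
$D\le D_n$, and $D_{n+1}\le\sigma^2D$. So $D\le\sigma^{2n}$, and we may take
$\rho_{n+1}=2\sigma^{2n}$.

By Lemma~\ref{climb}(b), the side steps of all the rounds have total size at most
\begin{equation}\label{sidesum}
3\sum_{n\ge0}\rho_n=6(1+\varphi)<16 .
\end{equation}
Since $P$ is finite, there are finitely many side steps. A sweep strictly
increases $\lambda_1$, so there are finitely many moves. Every iteration makes a
move or ends its round, and every round except the last contains a side step.
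Thus the procedure reaches Step~\ref{return}. The return is a single climb, so it
is finite for the same reasons.\qed

\subsection{Proof of Lemma~\ref{empty}}

Suppose that $w$ is a vertex in $W(G^*,24)$. Then $w\in F$ at the start of round
$0$. We show that if $w\in F$ at the start of a round, then another round follows
and $w\in F$ at its start. This contradicts termination.

The round ends with $F=\emptyset$, so at some moment $w$ is removed from $F$.
This does not happen in Step~2(c), since $G\ge G^*$ throughout. So it happens in
Step~2(b), at a clean vertex $y$. By~\eqref{inv}, $w$ is higher than $y$ and
$\lambda_1(w)\le\Lambda$. Hence $w\notin C_1^y$, and $w\in C_j^y$ for some
$j\in\{0,2\}$. As $w$ is a vertex, $N_j(y)$ exists and
$\lambda_j(w)\ge\lambda_j(N_j(y))$. Thus $w\in F_j$.

The only way to remove such a point is to have $w\in F_2$ and
$F_0\ne\emptyset$. So a split occurs, and another round follows.
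By~\eqref{split}, $B(w)\ge\tau'$ just after this split. Since
$\tau'=\sigma G+\sigma^2\tau$ and $G$ never increases, later splits in the same
round cannot increase $\tau'$. Therefore $w\in F$ at the start of the next
round.\qed

\subsection{Proof of Lemma~\ref{cost}}

In this paragraph, coordinates are relative to $25x$. By
Observation~\ref{triangle}, every $z\in W(25,24)$ satisfies
$\Lambda\le\lambda_1(z)+2\sigma$. So Lemma~\ref{climb}(c) applies to every round
with $\rho=2$. The vertex $v$ and all vertices visited during the rounds
therefore satisfy
\[
-2\le p\le2\sigma+2\varphi<4.5,\qquad
-2.4<-\sigma^2-2\le q\le\sigma+2\varphi<3.86 .
\]
Both $\best$ and the start of the return lie in this box. If the return makes a
move, Lemma~\ref{climb} applies to it with $\rho=6.5$, and $\varphi\rho<10.52$.
In either case,
\[
p(v^*)<15.1,\qquad -8.9<q(v^*)<14.4,\qquad\text{and so}\qquad h(v^*)<25 .
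\]

Return to coordinates centered at $t$. Since $A(25x)=25\sigma^2=9.549\ldots$ and
$B(25x)=25$, we obtain $0<A(v^*)<24$ and $B(v^*)>0$. The stopping rule of the
return gives $B(v^*)\le G^*$. Hence $t\in C_0^{v^*}$, and
$g(v^*)=\max\{A(v^*),B(v^*)\}\le\max\{24,G^*\}$.

Let $S$ be the total size of the side steps, including those of the return, and
let $S'$ be the total size of the sweeps. By~\eqref{sidesum} and
Lemma~\ref{climb}(b), $S\le16+3\cdot6.5=35.5$. A sweep increases $\lambda_1$ by
its size. A side step decreases $\lambda_1$ by at most $\sigma^2$ times its size,
because $\lambda_1(e_0)=\lambda_1(e_3)=-\sigma^2$. So
$S'\le\lambda_1(v^*-v)+\sigma^2S$.

Finally, $\lambda_1=\lambda_0+(1+\sigma^2)q$, and $\mu=-\lambda_0$ at both $v$
and $v^*$. We also have $q(v^*-v)<14.4$, since $q(v-25x)=\xi\ge0$. The length of
the path is thus at most
\[
S+S'\ \le\ \mu(v)-\mu(v^*)+(1+\sigma^2)\bigl(S+q(v^*-v)\bigr)
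\ \le\ \mu(v)-\mu(v^*)+50(1+\sigma^2),
\]
as claimed.\qed

\section{Proving that memory is needed}\label{memorysec}

\textsc{Search} may leave the same vertex by different edges in different
rounds. A memoryless algorithm cannot do this. We build a gadget in which it has
to commit to one of two edges, and we hide the way forward behind the other.

In this section we use Cartesian coordinates and measure directions in degrees.
The \emph{template} $T$ consists of the five points
\[
a=(-20,-23),\quad b=(13,-22),\quad c=(10,-2),\quad \ell=(2,-4),\quad r=(12,-1).
\]
It has two \emph{anchors}, $o_\ell=(0,0)$ and $o_r=-40x\approx(27.6,38.0)$, which
both lie on the line spanned by $x$. The table gives the direction from the point
of each row to the point of each column, to the nearest degree.
\[
\begin{array}{c|cccccc}
 & b & c & \ell & r & o_\ell & o_r\\\hline
a    & 2 & 35 & 41  & 35 & 49  & 52\\
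b    &   & 99 & 121 & 93 & 121 & 76\\
c    &   &    & 194 & 27 & 169 & 66\\
\ell &   &    &     & 17 & 117 & 59\\
r    &   &    &     &    & 175 & 68
\end{array}
\]
The cone $C_i$ covers the directions from $72i$ to $72i+72$, and $\lambda_i$
increases in the directions that are less than $90$ away from $72i+36$. The
following facts about these seven points can now be read off. All of them are
strict, so they survive small perturbations.
\begin{enumerate}[(T1)]
\item $C_0^a$ contains all the other points, and $b$ is the closest.
\item $C_1^b$ contains $c,\ell,r,o_\ell,o_r$, and $c$ is the closest.
\item $C_0^c$ contains $o_r$, but $r$ is the closest. $C_2^c$ contains $o_\ell$,
but $\ell$ is the closest.
\item $C_0^\ell$ contains $r$ and $o_r$, but $c$ is the closest. The only other
point in $C_1^\ell$ is $o_\ell$.
\item $C_2^r$ contains $\ell$ and $o_\ell$, but $c$ is the closest. The only
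other point in $C_0^r$ is $o_r$.
\item All of $T$ is lower than $o_\ell$, and $b$ is the rightmost point of
$T\cup\{o_\ell\}$. The function $\lambda_4$ is negative at $a$ and positive on
the rest of $T$.
\end{enumerate}
We will also use that $\lambda_4(x)=0$.

Let $R$ be the rotation by $72$ degrees about $t$, let $\varepsilon>0$ be a
sufficiently small absolute constant, and let $M\ge15$. For $1\le i\le M$, the
$i$-th \emph{gadget} is
\[
T_i=\{a_i,b_i,c_i,\ell_i,r_i\}=R^i(\gamma_ix+\varepsilon^iT).
\]
Here $\gamma_1=1$. After placing $T_i$ we choose one of $\ell_i,r_i$ as its
\emph{gate}. We set $\gamma_{i+1}=\gamma_i$ if the gate is $\ell_i$, and
$\gamma_{i+1}=\gamma_i-40\varepsilon^i$ if it is $r_i$. For $i\le5$ the gate is
always $\ell_i$. As we place $T_i$, we move its points by at most
$\varepsilon^{i+1}$ to keep the set in general position.

Let $U_i=T_1\cup\dots\cup T_i$ and $P=U_M\cup\{t\}$. The gadgets whose indices
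are congruent to $i$ modulo $5$ form a \emph{cluster}, which lies within
$O(\varepsilon)$ of $R^ix$.

\begin{lemma}\label{edges}
For every choice of the gates and every $i<M$, the following hold.
\begin{enumerate}[(a)]
\item Every edge from $T_i$ to $\ell_i$ or $r_i$ starts at $c_i$.
\item Every edge from $T_i$ to a later gadget of the same cluster starts at the
gate of $T_i$ and ends at $a_{i+5}$ or $b_{i+5}$.
\item Every edge from $T_i$ that leaves the cluster ends in $U_5$ or at some
$a_j$ with $j\le i+1$.
\item If $i\ge5$, every edge from $c_i$ ends in $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate the plane by $R^{-i}$, so that the cluster of $T_i$ is near $x$. Seen from
$\gamma_ix$ and in units of $\varepsilon^i$, the gadget $T_i$ is within
$O(\varepsilon)$ of $T$. The later gadgets of its cluster are within
$O(\varepsilon)$ of $o_\ell$ or of $o_r$, according to the gate. All remaining
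vertices are at distance $\Omega(1/\varepsilon)$. So (T1)--(T5) give (a), and
they show that only the gate has an edge to a later gadget of the cluster. That
edge lies in the cone $C_0$ or $C_1$ of the gate, and this cone contains all
those gadgets. By (T1) and (T2) applied to $T_{i+5}$, it ends at $a_{i+5}$ or
$b_{i+5}$. This proves (b).

Seen from $x$, the points $Rx$, $R^2x$, $t$, $R^3x$, $R^4x$ lie in directions
$0$, $36$, $54$, $72$, $108$. So an edge that leaves the cluster from
$y\in T_i$ lies in $C_0^y$, $C_1^y$, or $C_4^y$. The points $x$ and $Rx$ have the
same depth, and the $\gamma_j$ are non-increasing. By (T6), every gadget $T_j$
near $Rx$ with $j>i$ is therefore higher than $y$, and so it lies in $C_0^y$.

Case 1) The edge lies in $C_0^y$. This cone contains $a_{i+1}$. We have
$\lambda_0\circ R=\lambda_4$. By (T6), in the cluster near $Rx$ the function
$\lambda_0$ is negative exactly at the vertices $a_j$, and $\lambda_0(a_j)$
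increases with $j$. It is zero at $t$ and positive near $R^2x$ and $R^3x$. So
the edge ends at some $a_j$ with $j\le i+1$.

Case 2) The edge lies in $C_1^y$. This cone contains the whole cluster near
$R^4x$, and $\lambda_1(R^4x)<\lambda_1(R^3x)$. So the edge ends at the vertex of
that cluster that minimizes $\lambda_1$. After a rotation by $R$, this is the
rightmost vertex of the cluster. The first gadget of the cluster uses the anchor
$o_\ell$, so by (T6) the edge ends in that gadget, and thus in $U_5$.

Case 3) The edge lies in $C_4^y$. It then ends in the cluster near $Rx$, in a
gadget $T_j$ with $j<i$. If $i\le5$, this is in $U_5$. If $i>5$, the case does
not occur: $C_4^y$ contains the vertex $c$ of the first gadget in the cluster of
$y$, in a direction close to $349$, and this vertex is closer.

This proves (c). Case 1 does not occur for $y=c_i$, because $N_0(c_i)=r_i$.
Together with (b), this proves (d).
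\end{proof}

\begin{proof}[Proof of Theorem~\ref{memory}]
Fix a deterministic memoryless algorithm and let $s=a_1$. We choose the gates in
order. Let $6\le i<M$. By Lemma~\ref{edges}(d), the outgoing edges of $c_i$ are
determined by $U_i$, whatever we do later. So the move that the algorithm makes
at $c_i$ is known as soon as $T_i$ is placed. We choose as the gate of $T_i$ one
of $\ell_i,r_i$ to which it does not move.

Follow the route from $s$, and let $m$ be the largest index of a gadget visited
so far. By Lemma~\ref{edges}, one move increases $m$ by at most $5$, and $t$
cannot be reached while $m<M$.

Suppose that $10\le m<M$. We claim that no gate of a gadget $T_i$ with
$m-4\le i\le m$ has been visited. The route has stayed in $U_m$, which contains
no later gadget of the cluster of $T_i$. As $i\ge6$, Lemma~\ref{edges}(a)--(c)
shows that the only edge from $U_m$ to the gate starts at $c_i$. The algorithm
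never takes this edge, which proves the claim.

By Lemma~\ref{edges}(b),(c), the route can now leave $U_m$ only by an edge from
another cluster to $a_{m+1}$. Such an edge has length at least
$|Rx-x|-O(\varepsilon)>1.3$, while $|st|=|x|+O(\varepsilon)<1.2$. The first value
of $m$ that is at least $10$ is at most $14$. So on this set of $5M+1$ points the
algorithm either fails to reach $t$ or travels at least $(M-14)|st|$.
\end{proof}

\section{Open Problems}\label{open}

Competitive local routing is now known to be possible on every $\Theta_k$-graph
with $k\ge4$. We have not tried to optimize the constant $1075$, and the best
routing ratio on $\Theta_5$ is unknown. Our results do not narrow the gap between
$3.798$~\cite{theta5} and $5.70$~\cite{improved} for the spanning ratio of the
undirected graph.

Theorem~\ref{memory} concerns deterministic algorithms that see only outgoing
edges. Is there a competitive memoryless algorithm on the undirected
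$\Theta_5$-graph, or a randomized one on the directed graph? Can the constant
number of words in Theorem~\ref{main} be replaced by a constant number of bits?

\begin{thebibliography}{12}

\bibitem{dir6}
H.~A. Akitaya, A.~Biniaz, and P.~Bose.
\newblock On the spanning and routing ratios of the directed $\Theta_6$-graph.
\newblock {\em Computational Geometry}, 105--106:101881, 2022.

\bibitem{theta4}
P.~Bose, J.-L. De~Carufel, D.~Hill, and M.~Smid.
\newblock On the spanning and routing ratio of {T}heta-four.
\newblock In {\em Proceedings of SODA}, pages 2361--2370, 2019.
\newblock Full version: arXiv:1808.01298.

\bibitem{five}
P.~Bose, J.-L. De~Carufel, D.~Hill, and J.~Stuart.
\newblock The spanning ratio of the directed $\Theta_6$-graph is 5.
\newblock In {\em Proceedings of SoCG}, 2026. arXiv:2603.09048.

\bibitem{half6}
P.~Bose, R.~Fagerberg, A.~van Renssen, and S.~Verdonschot.
\newblock Optimal local routing on {D}elaunay triangulations defined by empty
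equilateral triangles.
\newblock {\em SIAM Journal on Computing}, 44(6):1626--1649, 2015.

\bibitem{improved}
P.~Bose, D.~Hill, and A.~Ooms.
\newblock Improved spanning on {T}heta-5.
\newblock arXiv:2106.01236, 2021.

\bibitem{theta5}
P.~Bose, P.~Morin, A.~van Renssen, and S.~Verdonschot.
\newblock The {T}heta-5-graph is a spanner.
\newblock {\em Computational Geometry}, 48(2):108--119, 2015.
\newblock See also arXiv:1212.0570.

\bibitem{clarkson}
K.~Clarkson.
\newblock Approximation algorithms for shortest path motion planning.
\newblock In {\em Proceedings of STOC}, pages 56--65, 1987.

\bibitem{molla}
N.~M. El~Molla.
\newblock {\em Yao spanners for wireless ad-hoc networks}.
\newblock Thesis, Villanova University, 2009.

\bibitem{png}
M.~Fischer, T.~Lukovszki, and M.~Ziegler.
\newblock Partitioned neighborhood spanners of minimal outdegree.
\newblock In {\em Proceedings of CCCG}, 1999.

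\bibitem{keil}
J.~M. Keil and C.~A. Gutwin.
\newblock Classes of graphs which approximate the complete {E}uclidean graph.
\newblock {\em Discrete \& Computational Geometry}, 7(1):13--28, 1992.

\bibitem{ordered}
A.~van Renssen and S.~Sakaguchi.
\newblock Local routing on ordered $\Theta$-graphs.
\newblock In {\em Proceedings of ISAAC}, 2025. arXiv:2506.16021.

\bibitem{ruppert}
J.~Ruppert and R.~Seidel.
\newblock Approximating the $d$-dimensional complete {E}uclidean graph.
\newblock In {\em Proceedings of CCCG}, 1991.

\end{thebibliography}

\end{document}
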